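\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{All-loop anomalous dimension in supersymmetric electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate to all orders the part of the matter anomalous dimension in ${\cal N}=1$ supersymmetric electrodynamics that does not depend on the number of flavors $N_f$. It is equal to $1-\sqrt{1+2\alpha/\pi}$. For any $N_f$ this gives the anomalous dimension and the $\beta$-function in the minimal scheme, where they were known in three and four loops. The derivation compares two expressions for the two-point function of the Konishi current and requires no multiloop integrals. We extend it to ${\cal N}=1$ flavors coupled to an ${\cal N}=2$ superconformal gauge theory, and express their anomalous dimension, at zeroth order in $N_f$, through a matrix integral. Both formulas reproduce the published three-loop results.
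\end{abstract}

\section{Introduction}

The renormalization group functions (RGFs) of supersymmetric gauge theories have been studied for about fifty years. For ${\cal N}=1$ supersymmetric electrodynamics (SQED) the $\beta$-function is expressed through the anomalous dimension $\gamma$ of the matter superfields by the NSVZ equation \cite{SVZ,Step}, so the problem is to find $\gamma$. The work on it falls into three groups.

The first group consists of direct calculations. With dimensional reduction the three-loop anomalous dimension of a general theory was found in \cite{JJN}. For SQED regularized by higher derivatives, the program of \cite{Shirokov} made it possible to obtain the three-loop anomalous dimension and the four-loop $\beta$-function \cite{SS,ShSh}. The leading Yukawa terms were recently calculated in the same order \cite{Jumanov}. The terms with the highest power of $N_f$ are known in all loops \cite{FJJ}, but beyond the lowest order they depend on the subtraction scheme.

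The second group concerns this dependence. The term $\gamma_0$ of the anomalous dimension that does not contain $N_f$ is scheme independent \cite{KS}. All other terms can be removed by a finite renormalization, which leads to the so-called minimal scheme \cite{SS}. Thus $\gamma_0$ carries all the scheme independent information about the RGFs. Its first three coefficients have been calculated.

The third group starts from $a$-maximization \cite{IW}. At a superconformal fixed point it gives $\gamma=1-\sqrt{1+\lambda C}$, where $C$ is the quadratic Casimir and $\lambda$ is a Lagrange multiplier. Kutasov conjectured that this formula holds along the whole flow, with $\lambda$ playing the role of the coupling in some scheme \cite{Kutasov}. The conjecture was developed and checked through three loops in \cite{BIWW,KuSch}, and a related equation was obtained from the local renormalization group in \cite{AKZ}. These papers are the closest to ours, and the square root form is due to them. However, SQED has no interacting perturbative fixed point at which $a$-maximization could be applied, and in \cite{BIWW} the relation between $\lambda$ and the coupling is found order by order from explicit calculations.

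In this paper we derive, without using $a$-maximization, that in all orders of perturbation theory
\begin{equation}\label{main}
\gamma_0(\alpha)=1-\sqrt{1+\frac{2\alpha}{\pi}}.
\end{equation}
This establishes the conjectured form for SQED, identifies the multiplier, and gives both RGFs in the minimal scheme for any $N_f$. We then treat ${\cal N}=1$ flavors coupled to a non-Abelian ${\cal N}=2$ superconformal theory. There the multiplier is a nontrivial function of the coupling, and we find it in all orders, see Eq.~(\ref{main2}).

The method combines several known ideas. Closed loops are cancelled by fields of the opposite statistics \cite{Morel}. Operator mixing is extracted from superfield sources \cite{AGLR}; for the Konishi current it is governed by the slope of the $\beta$-function \cite{AGJ}. The anomalous dimension of a broken current is related to the two-point function of its divergence \cite{Green,RT}. Our observation is that, once the loops are cancelled, these relations close into a differential equation for $\gamma_0$.

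\section{${\cal N}=1$ SQED regularized by higher derivatives}

We use the normalization of \cite{WB}, in which $\int d^2\bar\theta=-\bar D^2/4$. The regularized Lagrangian is
\begin{equation}\label{L}
{\cal L}=\frac{1}{4e_0^2}\Big(\int d^2\theta\,W^aR(\partial^2/\Lambda^2)W_a+\mbox{c.c.}\Big)
+\sum_{i=1}^{N_f}\int d^4\theta\,\big(\phi_i^*e^{2V}\phi_i+\widetilde\phi_i^*e^{-2V}\widetilde\phi_i\big),
\end{equation}
where $R(0)=1$ and $R$ grows rapidly at infinity. Each flavor is accompanied by Pauli--Villars superfields of mass $M$, and we work in the Feynman gauge. Up to the normalization of $\theta$, this is the theory of \cite{Shirokov}.

Let $G$ and $d^{-1}$ be the coefficients of the matter and gauge kinetic terms in the effective action. At tree level $G=1$ and $d^{-1}=\alpha_0^{-1}$ for $p\ll\Lambda$, where $\alpha_0=e_0^2/4\pi$. The RGFs defined in terms of the bare coupling are
\begin{equation}
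\gamma(\alpha_0)=\frac{d\ln G}{d\ln\Lambda},\qquad
\frac{\beta(\alpha_0)}{\alpha_0^2}=\frac{d\,(d^{-1}-\alpha_0^{-1})}{d\ln\Lambda}.
\end{equation}
The derivatives are taken at fixed renormalized coupling and fixed $M/\Lambda$, in the limit $p\to0$. It was proved in all loops \cite{Step} that
\begin{equation}\label{NSVZ}
\beta(\alpha_0)=\frac{N_f\alpha_0^2}{\pi}\big(1-\gamma(\alpha_0)\big).
\end{equation}

We write $\gamma=\gamma_0+O(N_f)$. Since $\beta=O(N_f)$, for $p\ll\Lambda$ we have
\begin{align}
\ln G&=\gamma_0(\alpha_0)\ln\frac{\Lambda}{p}+\mbox{const}+O(N_f),\label{G}\\
d^{-1}&=\frac{1}{\alpha_0}+\frac{N_f}{\pi}\Big[\big(1-\gamma_0(\alpha_0)\big)\ln\frac{\Lambda}{p}+\mbox{const}\Big]+O(N_f^2).\label{d}
\end{align}
A change of the regularization or of the scheme is a finite renormalization $\alpha'=\alpha+O(N_f)$, $Z'=z(\alpha)Z$. It adds $\beta\,d\ln z/d\alpha=O(N_f)$ to $\gamma$. Hence $\gamma_0$ does not depend on $R$, on $M$ or on the scheme. Like $\gamma$ itself, it is gauge independent.

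\section{Perturbation theory without matter loops}\label{aux}

Let $\Gamma[V,u]$ be the one-loop action obtained by integrating out one flavor together with its Pauli--Villars superfields, with all their kinetic terms multiplied by $e^u$. Here $u$ is an external real superfield.

Consider an auxiliary model with one ordinary flavor and one flavor of the opposite statistics. We introduce two sources,
\begin{equation}\label{W}
e^{i{\cal W}[u,w]}=\Big\langle e^{\,i\Gamma[V,u+w]-i\Gamma[V,w]}\Big\rangle ,
\end{equation}
where the average is taken with the Gaussian action of $V$. The source $u$ couples to the Konishi current of the ordinary flavor,
\begin{equation}
J=\phi^*e^{2V}\phi+\widetilde\phi^*e^{-2V}\widetilde\phi+\mbox{Pauli--Villars terms}.
\end{equation}
The source $w$ couples to the sum $K$ of the currents of both flavors.

At $u=0$ all closed matter loops cancel. Therefore $V$ is exactly Gaussian and the coupling is not renormalized, so we write $\alpha=e^2/4\pi$ for $\alpha_0$. Both flavors have the anomalous dimension $\gamma_0(\alpha)$. Moreover, ${\cal W}[0,w]=0$, so that
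\begin{equation}\label{KK}
\langle KK\rangle=0.
\end{equation}

Since $\gamma_0$ does not depend on $M$, we send $M\to\infty$ at fixed $\Lambda$. A source $u=\chi+\chi^*$ with chiral $\chi$ can be removed by multiplying all matter superfields by $e^{-\chi}$. The Jacobians cancel between the physical and Pauli--Villars superfields, and the only effect is $M\to Me^{-2\chi}$.

For large $M$ the only $V$-dependent term of the Pauli--Villars loop that depends on $M$ and is not suppressed by a power of $1/M$ is $\frac{1}{16\pi^2}\int d^2\theta\,\ln M\,W^2+\mbox{c.c.}$, where $W^2=W^aW_a$. It corresponds to the one-loop term $\pi^{-1}\ln(M/p)$ in $d^{-1}$. The suppressed terms still vanish after averaging over $V$, because the function $R$ makes the integrals over the photon momenta convergent. Thus, up to local terms that do not contain $V$,
\begin{equation}\label{shift}
\Gamma[V,\chi+\chi^*]-\Gamma[V,0]=-\frac{1}{8\pi^2}\int d^4x\,d^2\theta\,\chi W^2+\mbox{c.c.}
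\end{equation}
This is the Konishi anomaly \cite{Konishi}, with the usual argument for its one-loop exactness. In operator form,
\begin{equation}\label{anom}
\frac14\bar D^2J=\frac{1}{8\pi^2}W^2,\qquad \bar D^2K=0.
\end{equation}
The second equation holds because the anomalies of the two flavors have opposite signs.

\section{Superconformal two-point functions}\label{conf}

In a supersymmetric gauge theory the superconformal Ward identities are broken only by insertions of the chiral operator ${\cal A}$ in the supercurrent equation $\bar D^{\dot a}{\cal J}_{a\dot a}=D_a{\cal A}$ \cite{CPS,SV}. This operator is gauge invariant, has dimension three and respects the global symmetries. These statements follow from locality and power counting and do not use positivity, so they apply to the auxiliary model.

The symmetries of this model include charge conjugation and the $U(1|1)$ rotations of the two flavors. They leave only ${\cal A}=c_1W^2+c_2\bar D^2K$. The coefficient $c_1$ is proportional to the $\beta$-function and vanishes, since $V$ is free in the absence of external matter lines. The second term vanishes by (\ref{anom}). Hence the model is superconformal in all orders.

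Apart from the unit operator, there are no gauge invariant, charge conjugation even operators of classical dimension below two. So the special supersymmetry and special conformal generators annihilate the lowest components of $J$ and $K$, and these operators are primary. The $R$-symmetry generator also annihilates them: it is odd under parity, while $J$ and $K$ are even.

Let $y=x+i\theta\sigma\bar\theta$, and define
\begin{equation}
X_{12}=(y_1-\bar y_2-2i\theta_1\sigma\bar\theta_2)^2,\qquad X_{21}=(y_2-\bar y_1-2i\theta_2\sigma\bar\theta_1)^2 .
\end{equation}
For real scalar primaries of dimension $\Delta$ the Ward identities give \cite{Osborn}
\begin{equation}\label{2pt}
\langle O(1)O(2)\rangle=\mbox{const}\cdot(X_{12}X_{21})^{-\Delta/2}.
\end{equation}
All correlators below are Euclidean and are taken at $x=x_1-x_2\neq0$. If the operators mix, $\Delta$ in (\ref{2pt}) is the dilatation matrix, which need not be diagonalizable \cite{Gurarie}.

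We will see that $K$ is finite, while
\begin{equation}\label{mix}
J=J_{\rm ren}+\kappa\ln\frac{\Lambda}{\mu}\,K
\end{equation}
with some $\kappa(\alpha)$. Then $\Delta K=2K$ and $\Delta J=2J-\kappa K$. Together with (\ref{KK}), Eq.~(\ref{2pt}) gives
\begin{equation}\label{logs}
\langle JK\rangle=\frac{\tau}{X_{12}X_{21}},\qquad
\langle JJ\rangle=\frac{\tau_1+\frac12\kappa\tau\ln(\Lambda^4X_{12}X_{21})}{X_{12}X_{21}},
\end{equation}
where $\tau$ and $\tau_1$ are functions of $\alpha$.

We now apply $\bar D_1^2D_2^2/16$ to $\langle JJ\rangle$. Both $\bar D_1$ and $D_2$ annihilate $X_{12}$. On a function of $X_{21}$ this operator acts at $\theta=0$ as the Laplacian. For $x\neq0$,
\begin{equation}
\partial^2\frac{1}{x^2}=0,\qquad \partial^2\frac{\ln x^2}{x^2}=-\frac{4}{x^4}.
\end{equation}
The unknown constant $\tau_1$ therefore drops out, and we obtain
\begin{equation}\label{key}
\frac1{16}\big\langle\bar D^2J(x_1)\,D^2J(x_2)\big\rangle\Big|_{\theta=0}=-\frac{2\kappa\tau}{x^6}.
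\end{equation}

\section{Calculation of the anomalous dimension}\label{calc}

Each of the three quantities in Eq.~(\ref{key}) can be found exactly.

\begin{enumerate}
\item
\emph{The coefficient $\tau$.} By (\ref{W}), $\langle JK\rangle$ is the average of the second variation of $\Gamma$ with respect to $u$. It consists of one matter loop passing through both points, dressed by any number of photons. At separated points the Pauli--Villars loop does not contribute.

The massless superfields $\phi$ and $\widetilde\phi$ couple to $u+2V$ and $u-2V$, respectively, and each loop contains only one of them. Hence two insertions of $u$ are equivalent to two insertions of $2V$. So $\langle JK\rangle$ is proportional to the term linear in $N_f$ in the two-point function of $V$, with a factor independent of $\alpha$.

At separated points only the logarithm in (\ref{d}) survives. Thus $\tau$ is $1-\gamma_0$ times its free value, which is $2/(4\pi^2)^2$:
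\begin{equation}\label{tau}
\tau=\frac{1-\gamma_0(\alpha)}{8\pi^4}.
\end{equation}

\item
\emph{The mixing $\kappa$.} Divergences linear in the sources have the form $\int d^4x\,d^4\theta\,uO$ or $\int d^4x\,d^4\theta\,wO$, with a gauge invariant local operator $O$ of dimension two. The operator $D^aW_a$ is odd under charge conjugation, and $\phi\widetilde\phi$ carries an axial charge. The unit operator does not contribute to connected functions. Therefore $O$ is a combination of $J$ and $K$. Power counting allows no derivatives on the sources, so the coefficients can be found for constant $u$ and $w$.

A constant $w$ only rescales the fields, and so $K$ is finite. A constant $u$ rescales the ordinary flavor and, by (\ref{shift}) with $\chi=u/2$, changes the gauge kinetic term:
\begin{equation}
\frac{R}{\alpha}\ \to\ \frac{R}{\alpha}-\frac{u}{\pi}=\frac{R_u}{\alpha_u},\qquad
\frac1{\alpha_u}=\frac1\alpha-\frac u\pi .
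\end{equation}
Here $R_u(0)=1$, so $R_u$ is again an admissible regulator, and the gauge fixing term can be adjusted accordingly.

The two-point functions of the two flavors are then $e^uG_u$ and $G_u$. By (\ref{G}), $\ln G_u=\gamma_0(\alpha_u)\ln(\Lambda/p)+\mbox{const}$. Differentiating with respect to $u$ at $u=0$, we see that an insertion of $J$ gives the tree vertex of $J$ plus $(\partial_u\ln G_u)$ times the tree vertex of $K$. The common factor $G$ is removed by the field renormalization. This proves (\ref{mix}), with
\begin{equation}\label{kappa}
\kappa=\frac{d\gamma_0(\alpha_u)}{du}\Big|_{u=0}=\frac{\alpha^2}{\pi}\,\frac{d\gamma_0}{d\alpha}.
\end{equation}

\item
\emph{The left-hand side.} By (\ref{anom}) it equals $\langle W^2\,\bar W^2\rangle/64\pi^4$. Since $V$ is Gaussian, this correlator has no radiative corrections. At $\theta=0$ the operator $W^2$ is minus the square of the photino field, whose propagator at $|x|\gg1/\Lambda$ is $e^2x_\mu\sigma^\mu/2\pi^2x^4$. The Wick contractions give $\langle W^2\,\bar W^2\rangle=e^4/\pi^4x^6$. Therefore
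\begin{equation}\label{lhs}
\frac1{16}\big\langle\bar D^2J\,D^2J\big\rangle\Big|_{\theta=0}=\frac{\alpha^2}{4\pi^6x^6}.
\end{equation}
\end{enumerate}

Substituting (\ref{tau}), (\ref{kappa}) and (\ref{lhs}) into (\ref{key}), we find
\begin{equation}\label{ode}
(1-\gamma_0)\,\frac{d\gamma_0}{d\alpha}=-\frac1\pi .
\end{equation}
The solution with $\gamma_0(0)=0$ is Eq.~(\ref{main}).

The constant in (\ref{ode}) was obtained from free-field normalizations. It could instead be fixed by the known one-loop value $\gamma_0=-\alpha/\pi+\ldots$, and the two ways agree. This checks all signs and numerical factors above.

\section{RGFs for an arbitrary number of flavors}

The existence of the minimal scheme was proved in \cite{SS}. For completeness we give the finite renormalization that leads to it.

We start from minimal subtraction of logarithms, in which the RGFs coincide with $\beta$ and $\gamma$ of Eq.~(\ref{NSVZ}) \cite{KS}. Define $\alpha'(\alpha)$ and $z(\alpha)$ by
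\begin{equation}\label{scheme}
\int^{\alpha'}\!\!\frac{dt}{t^2\big(1-\gamma_0(t)\big)}=\int^{\alpha}\!\!\frac{dt}{t^2\big(1-\gamma(t)\big)},\qquad
\ln z=\int_0^\alpha dt\,\frac{\gamma_0(\alpha'(t))-\gamma(t)}{\beta(t)} .
\end{equation}
Since $\gamma-\gamma_0=O(N_ft^2)$, both primitives in the first equation can be chosen in the form $-1/t-\pi^{-1}\ln t+O(t)$, and they differ by $O(N_ft)$. Hence $\alpha'=\alpha+O(N_f\alpha^3)$ is a power series with coefficients polynomial in $N_f$. The numerator in the second equation is then divisible by $N_ft^2$, so $\ln z$ is a series of the same kind.

By construction, $\beta\,d\alpha'/d\alpha=N_f\alpha'^2(1-\gamma_0(\alpha'))/\pi$ and $\gamma+\beta\,d\ln z/d\alpha=\gamma_0(\alpha')$. Omitting the prime, we conclude that in the minimal scheme, for any $N_f$ and in all loops,
\begin{equation}\label{RGF}
\widetilde\gamma(\alpha)=1-\sqrt{1+\frac{2\alpha}{\pi}},\qquad
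\widetilde\beta(\alpha)=\frac{N_f\alpha^2}{\pi}\sqrt{1+\frac{2\alpha}{\pi}} .
\end{equation}
The renormalization group equation is now solved in elementary functions:
\begin{equation}
N_f\ln\frac{\mu_0}{\mu}=\frac{2\eta}{\eta^2-1}-\ln\frac{\eta+1}{\eta-1},\qquad
\eta=\sqrt{1+\frac{2\alpha(\mu)}{\pi}},
\end{equation}
where $\mu_0$ is an integration constant.

\section{Flavors coupled to an ${\cal N}=2$ superconformal theory}\label{N2}

Consider an ${\cal N}=2$ theory with a simple gauge group ${\cal G}$ and hypermultiplets in a representation $S=\oplus_iS_i$. Let $T$ denote the index and $C$ the quadratic Casimir, with $C_A$ for the adjoint representation. We assume $T(S)=C_A$, so that the theory is conformal. Its holomorphic coupling is $s=1/g^2$.

We add $N_f$ pairs of ${\cal N}=1$ chiral superfields in the representations $r$ and $\bar r$, with no superpotential. Let $\gamma_0(s)$ be the term of their anomalous dimension that does not contain $N_f$.

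We again use the model (\ref{W}), but now average in the ${\cal N}=2$ theory. This theory is regularized by higher covariant derivatives, with the bare couplings tuned to its line of fixed points. The coupling $g$ is small but fixed, and the logarithms of the ${\cal N}=2$ sector are summed by the renormalization group. The argument changes as follows.

\begin{enumerate}
\item
Closed flavor loops cancel, so the ${\cal N}=2$ sector is not affected by the flavors. Hence ${\cal A}$ can contain only $\bar D^2K=0$, and the model is superconformal. There are no nontrivial gauge invariant operators of classical dimension below two, so $J$ and $K$ are primary.

\item
As before, $\langle JK\rangle$ is the term linear in $N_f$ in the two-point function of an external $U(1)$ superfield under which $\phi$ and $\widetilde\phi$ have the charges $\pm1$. By the NSVZ equation for this $U(1)$ \cite{Adler}, the term equals $1-\gamma_0$ times its free value. Thus
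\begin{equation}\label{tau2}
\tau=\frac{\dim r\,(1-\gamma_0)}{8\pi^4}.
\end{equation}

\item
Eq.~(\ref{shift}) holds with $W^2$ replaced by $T(r)W^AW^A$. The source $\chi$ therefore shifts the bare holomorphic coupling by $\delta s=-T(r)\chi/2\pi^2$ and leaves the superpotential unchanged.

The ${\cal N}=2$ sector has one marginal chiral operator ${\cal O}$ that is neutral under its flavor symmetries. This operator changes $s$ through $\delta{\cal L}=\int d^2\theta\,\delta s\,{\cal O}+\mbox{c.c.}$ The other neutral, classically marginal operators have the form $\bar D^2L$, where $L$ has dimension greater than two \cite{LS,Green}. The admixtures of $L$ in $J$ and of $\bar D^2L$ in $W^AW^A$ vanish as powers of $\Lambda$.

The coefficient of ${\cal O}$ is not corrected. Indeed, it is holomorphic in $\chi$, and a constant imaginary $\chi$ shifts the $\theta$-angle by the same amount in the bare and in the low-energy descriptions. Hence
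\begin{equation}\label{anom2}
\frac14\bar D^2J=\frac{T(r)}{2\pi^2}\,{\cal O}.
\end{equation}

\item
For the same reason, at low energies a constant $u$ moves the theory along the line of fixed points, $s\to s-T(r)u/4\pi^2$. The dimensions of the chiral superfields of the ${\cal N}=2$ sector do not change along this line. So $J$ has no logarithmic mixing with the conserved currents of that sector. Eq.~(\ref{mix}) remains valid, with
\begin{equation}\label{kappa2}
\kappa=-\frac{T(r)}{4\pi^2}\,\frac{d\gamma_0}{ds}.
\end{equation}

\item
The correlator $\langle{\cal O}\bar{\cal O}\rangle$ is that of the ${\cal N}=2$ theory and defines its Zamolodchikov metric. The logarithm of the partition function ${\cal Z}$ on $S^4$ is, up to a universal factor, the K\"ahler potential of this metric \cite{GGK}. In perturbation theory \cite{Pestun},
\begin{equation}\label{Z}
{\cal Z}(s)=\int d\rho\;e^{-4\pi^2s\,\rho^A\rho^A}\,
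\frac{\prod_{\nu\in{\rm adj}}H(\nu\cdot\rho)}{\prod_{\nu\in S}H(\nu\cdot\rho)},\qquad
H(t)=\prod_{n\ge1}\Big(1+\frac{t^2}{n^2}\Big)^ne^{-t^2/n}.
\end{equation}
The integral is over the Lie algebra, and $\nu$ runs over the weights. The holomorphic coupling is defined up to an additive constant, which we fix by (\ref{Z}).

In the free limit ${\cal O}=W^AW^A/4$, so that $\langle{\cal O}\bar{\cal O}\rangle=\dim{\cal G}/16\pi^4s^2x^6$, while ${\cal Z}\propto s^{-\dim{\cal G}/2}$. This determines the universal factor:
\begin{equation}\label{OO}
\langle{\cal O}\bar{\cal O}\rangle\Big|_{\theta=0}=\frac{1}{8\pi^4x^6}\,\frac{d^2\ln{\cal Z}}{ds^2}.
\end{equation}
\end{enumerate}

Substituting (\ref{tau2})--(\ref{kappa2}) and (\ref{OO}) into (\ref{key}), and using $T(r)\dim{\cal G}=C(r)\dim r$, we obtain
\begin{equation}
(1-\gamma_0)\,\frac{d\gamma_0}{ds}=\frac{C(r)}{2\pi^2\dim{\cal G}}\,\frac{d^2\ln{\cal Z}}{ds^2}.
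\end{equation}
Both $\gamma_0$ and $d\ln{\cal Z}/ds=-4\pi^2\langle\rho^A\rho^A\rangle$ vanish as $s\to\infty$. Therefore
\begin{equation}\label{main2}
\gamma_0=1-\sqrt{1+\frac{4C(r)}{\dim{\cal G}}\,\langle\rho^A\rho^A\rangle},
\end{equation}
where the average is taken in the matrix model (\ref{Z}).

\section{Examples}

Expanding Eq.~(\ref{main}), we find that the $L$-loop coefficient is a Catalan number divided by a power of two:
\begin{equation}
\gamma_0=\sum_{L\ge1}c_L\Big(\frac\alpha\pi\Big)^L,\qquad
c_L=\frac{(-1)^L}{2^{L-1}L}\binom{2L-2}{L-1}.
\end{equation}
The series converges for $|\alpha|<\pi/2$. Table~\ref{tab} compares it with the direct calculation.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$L$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
Refs.~\cite{Shirokov,SS} & $-1$ & $1/2$ & $-1/2$ & --- & --- & ---\\
\hline
Eq.~(\ref{main}) & $-1$ & $1/2$ & $-1/2$ & $5/8$ & $-7/8$ & $21/16$\\
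\hline
\end{tabular}
\caption{\label{tab}The coefficients $c_L$.}
\end{center}
\end{table}

In the minimal scheme the $\beta$-function begins as
\begin{equation}
\widetilde\beta=\frac{N_f\alpha^2}{\pi}\Big(1+\frac\alpha\pi-\frac{\alpha^2}{2\pi^2}+\frac{\alpha^3}{2\pi^3}-\frac{5\alpha^4}{8\pi^4}+\frac{7\alpha^5}{8\pi^5}-\ldots\Big).
\end{equation}
The first four terms are Eq.~(43) of \cite{SS}.

Next, let the gauge sector be the ${\cal N}=4$ Yang--Mills theory. The functions $H$ in (\ref{Z}) cancel, and Eq.~(\ref{main2}) becomes
\begin{equation}
\gamma_0=1-\sqrt{1+\frac{g^2C(r)}{2\pi^2}} .
\end{equation}
Thus all terms containing $C_A$ or higher Casimir invariants cancel in every order.

Finally, consider a general ${\cal N}=2$ sector. We set
\begin{equation}
v=\frac{g^2}{8\pi^2},\qquad B=C_A^2-\sum_iT(S_i)C(S_i).
\end{equation}
We have $\ln H(t)=-\zeta(3)t^4/2+O(t^6)$, and the Gaussian average of $\mbox{tr}_S\,\rho^4$ is $v^2\dim{\cal G}\sum_iT(S_i)\big(3C(S_i)-C_A/2\big)$. Up to a constant, this gives
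\begin{equation}
\ln{\cal Z}=\frac{\dim{\cal G}}{2}\big(\ln v-3\zeta(3)Bv^2+O(v^3)\big).
\end{equation}
Since $\langle\rho^A\rho^A\rangle=2v^2\,d\ln{\cal Z}/dv$, Eq.~(\ref{main2}) yields
\begin{equation}\label{3l}
\gamma_0=-2C(r)v+2C(r)^2v^2-4C(r)^3v^3+12\zeta(3)\,B\,C(r)v^3+O(v^4).
\end{equation}

This can be compared with Eqs.~(2.3), (2.6b), (4.1) and (5.1) of \cite{JJN}, where the anomalous dimension is half of ours. In the notation of that paper, at zeroth order in $N_f$ we have $Q=0$, $\mbox{Tr}[PC(R)]=0$ and $\Delta(R)=C_A^2+2\sum_iT(S_i)C(S_i)$. For the flavors $P=-2g^2C(r)$, and all Yukawa structures vanish. The terms $\zeta(3)C(r)^3$ and $\zeta(3)C(r)^2C_A$ then cancel, and the remaining terms reproduce (\ref{3l}) exactly.

\section{Conclusion}

The scheme independent part of the anomalous dimension in ${\cal N}=1$ SQED, previously calculated through three loops, has been found in all loops. In the minimal scheme this determines both RGFs for any number of flavors, Eq.~(\ref{RGF}). The same argument gives the all-loop formula (\ref{main2}) for flavors coupled to an ${\cal N}=2$ superconformal theory.

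These results are statements of perturbation theory, and the finite renormalization (\ref{scheme}) is a formal series. We have not calculated the $N_f$-dependent terms of $\gamma(\alpha_0)$ for a given regulator, which this renormalization removes. A direct four-loop calculation with the program of \cite{Shirokov} would test the coefficient $5/8$.

\end{document}
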